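\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype,mathtools,enumitem}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage[T1]{fontenc}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BG}{{\mathbb G}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

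\begin{document}

\title{Curve sections and energies of polarized fibrations\\[3pt]
\large Rational and real line bundles in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang's height inequality for a fibration over a polarized base assumes
that the line bundle is nef over a generic curve section. When the fibers
are curves, we prove in characteristic zero that this assumption is
equivalent to a numerical condition on the total space. This is a
restriction theorem of Mehta--Ramanathan type with an explicit degree.
For a line bundle of nonnegative mixed degree, the same condition is
necessary for a lower bound on the local energy. We also show that Zhang's
conjectural lower bound fails for real line bundles, over $\BC$ and over
every $\BQ_p$. In particular, the energy need not be locally uniformly
bounded below near the boundary of the ample cone. We do not settle the
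conjecture for an individual rational line bundle.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{Z1,Z2} Zhang proved a height inequality for polarized fibrations.
He deduced that a local energy, which extends Donaldson's functional, is
bounded below at almost every embedding of the ground field. Both results
require nefness over a generic curve in the base. He verifies this
hypothesis for projective bundles of semistable bundles by the theorem of
Mehta and Ramanathan \cite{MR82}, and conjectures that it bounds the energy
at every embedding. We study the hypothesis and the conjecture for
fibrations whose fibers are curves.

Let $k$ be a field of characteristic zero. A \emph{family of curves} will
mean a flat morphism $f:X\to Y$ between smooth geometrically integral
projective $k$-varieties whose generic fiber is a geometrically integral
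curve. The other fibers may be reducible or nonreduced. Let $B$ be a very
ample line bundle on $Y$. For an $f$-ample line bundle $L$ we put
\[
 e=\dim Y-1,\qquad v_B(L)=L^2\cdot(f^*B)^e .
\]
We say that $L$ is \emph{$B$-nef} if
\[
 v_B(L)\ge0\qquad\text{and}\qquad L\cdot Z\cdot(f^*B)^e\ge0
 \quad\text{for every prime divisor }Z\subset X .
\]
The \emph{generic curve section} of multidegree $(a_1,\ldots,a_e)$ is the
complete intersection $C\subset Y$ given by the geometric generic point
of $\prod_i|a_iB|$. Zhang's hypothesis is that $L$ be nef on
$X_C=X\times_YC$ for some multidegree. By the projection formula it
implies that $L$ is $B$-nef. Our first result is the converse.

\begin{maintheorem}\label{thm:restriction}
Let $f:X\to Y$ be a family of curves with $\dim Y\ge2$, and let $L$ be an
$f$-ample $B$-nef line bundle of degree $\ell$ on the fibers. If $C$ is
the generic curve section of multidegree $(a,\ldots,a)$ and
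\[
 a\ge\ell\,B^{e+1},
\]
then $L|_{X_C}$ is nef.
\end{maintheorem}

The main case is $v_B(L)=0$. Then $L|_{X_C}$ has square zero, and the
theorem excludes negative curves of all degrees over $C$ at once, as in
Nagata's problem on plane curves. For the projective bundle of a
semistable bundle of rank two we recover the restriction theorem of
\cite{MR82,Fl84}. For general fibrations, Finski \cite{Fi24a,Fi24b} proved
a limiting form of that theorem. It recovers the asymptotic
Harder--Narasimhan slopes of $f_*(mL)$ from curves whose degrees tend to
infinity, and relates them to nefness of small positive perturbations of
$L$. In Theorem~\ref{thm:restriction} there is no perturbation, and one
curve suffices.

Now let $k$ be a finitely generated extension $F$ of $\BQ$, and let $E$ be
$\BC$ or a finite extension of $\BQ_p$. Fix admissible polarizations in
the sense of \cite[Definition~3.1.2]{Z2}. For an embedding
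$\sigma:F\hookrightarrow E$, we write $\Psi_\sigma$ for Zhang's energy and
$\CH^+(L_\sigma)$ for his space of relatively positive smooth or model
metrics. Both are recalled in Section~\ref{ss:metrics}.

\begin{maintheorem}\label{thm:dichotomy}
Let $f:X\to Y$ be a family of curves over $F$ with $\dim Y\ge2$, and let
$L$ be an $f$-ample rational line bundle with $v_B(L)\ge0$. If $L$ is
$B$-nef, then $\Psi_\sigma$ is bounded below on $\CH^+(L_\sigma)$ for almost
every $\sigma$. Otherwise it is unbounded below for every $\sigma$.
\end{maintheorem}

Thus, for families of curves and $v_B(L)\ge0$, Zhang's hypothesis is
necessary as well as sufficient for his energy theorem.

Zhang's conjecture \cite[Conjecture~2.1.2]{Z2}, which allows a curve as
base, would remove the word ``almost''. Over a number field his argument
gives more than boundedness. The lower bound is a polynomial in the
metrized line bundle, so it is locally uniform up to the boundary of the
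ample cone; see \cite[Section~2.3]{Z1} and \cite[Corollary~2.3.3]{Z2}. We
show that this uniformity fails at transcendental points.

\begin{maintheorem}\label{thm:real}
Let $E=\BC$ or $\BQ_p$. There are a number field $K$, a blowup $X$ of
$\BP^2$ at ten points over $F=K(x)$, a family of curves $f:X\to\BP^1$, and
a nef $f$-ample real line bundle $D$ with $D^2=0$, such that the following
hold for uncountably many $\sigma:F\hookrightarrow E$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The energy $\Psi_\sigma$ is unbounded below on $\CH^+(D_\sigma)$.
\item There are ample rational line bundles $D_j\to D$ with
\[
 \inf_{h\in\CH^+(D_{j,\sigma})}\Psi_\sigma(h_{0,j},h)\longrightarrow-\infty ,
\]
where the reference metric $h_{0,j}$ is given by an affine function of the
class $D_j$.
\end{enumerate}
\end{maintheorem}

The coefficients of $D$ lie in $\BQ(\sqrt5)$. Since the conjecture is
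stated for rational line bundles, Theorem~\ref{thm:real} does not disprove
it. It shows that a proof must use the rationality of $L$.
Corollary~\ref{cor:scattered} shows that a proof would also bear on the
question whether nefness of a line bundle is open in families in
characteristic zero. Openness fails for real line bundles by Lesieutre
\cite{Le14} and in positive characteristic by Langer \cite{La15}. We leave
open both the conjecture itself in characteristic zero and the analogue of
Theorem~\ref{thm:restriction} for fibers of higher dimension.

The proof of Theorem~\ref{thm:restriction} follows Flenner's strategy
\cite{Fl84}, with a negative curve $Z\subset X_C$ in place of a
destabilizing subsheaf. We differentiate $Z$ as $C$ moves, as Ein and
Lazarsfeld do for Seshadri constants \cite{EL93}. The new difficulty is
that the degree $n$ of $Z$ over $C$ is not bounded. We overcome it with the
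Hodge index theorem, which makes the negativity of $Z^2$ grow linearly in
$n$, at the same rate as the cost of differentiating. For
Theorem~\ref{thm:real} we construct a variant of Lesieutre's example whose
non-nef fibers accumulate at one another, and apply a Baire category
argument of the kind used in small divisor problems.

\paragraph*{Conventions.}
We write line bundles additively. A real line bundle is an element of
$\Pic\otimes\BR$. Degrees of bundles on curves and intersection numbers are
taken over the stated ground field, and $\mu_{\min}$ is the least
Harder--Narasimhan slope. As in \cite{Z1,Z2}, the absolute value $|\cdot|$
on $\BC$ is the square of the usual one.

\section{Restriction to a curve section}\label{sec:restriction}

We prove Theorem~\ref{thm:restriction} for curves pulled back from a
projective space, and then pass to the full linear systems. In
Section~\ref{ss:consequences} we give the consequences for heights.

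\subsection{The syzygy bundle on a generic curve}\label{ss:syzygy}

Fix $a,e\ge1$. On $\BP=\BP^{e+1}_k$ we put
\[
 V=H^0(\BP,\CO(a)),\qquad M=\ker\bigl(V\otimes\CO\to\CO(a)\bigr),
 \qquad N=\operatorname{rk}M=\dim V-1 .
\]
We regard $\Pi=V^e$ as an affine space and write $\Bbbk$ for its function
field. The incidence variety
\[
 \{(z,s_1,\ldots,s_e)\in\BP\times\Pi: s_1(z)=\cdots=s_e(z)=0\}
\]
is the total space of $M^{\oplus e}$. Its generic fiber over $\Pi$ is a
smooth geometrically integral curve $C_0$ of degree $a^e$ over $\Bbbk$.
The total space of a vector bundle on a smooth variety has the Picard
group of the base. Taking closures of divisors, we see that $\Pic(C_0)$ is
generated by $\CO(1)$.

We use three standard facts in characteristic zero. The bundle $M$ is
slope semistable \cite[Lemma~1.4.5]{HL10}. Exterior powers of a semistable
bundle are semistable, and so is its pullback by a finite morphism of
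smooth projective curves \cite[Section~3.2]{HL10}. The next estimate is
Flenner's; compare the proof of \cite[Theorem~7.1.1]{HL10}.

\begin{lem}\label{lem:flenner}
We have $\mu_{\min}(M|_{C_0})\ge-2a^e/(a+1)$.
\end{lem}

\begin{proof}
Let $Q$ be the last Harder--Narasimhan quotient of $M|_{C_0}$. Let $r$ be
its rank and put $q=N-r$. We may assume $\deg Q<0$, so that
$\det Q=\CO(-j)$ with $j\ge1$. The kernel of $M|_{C_0}\to Q$ has rank $q$
and determinant $\CO(j-a)$. Hence $H^0(C_0,(\wedge^qM)(a-j))\ne0$. By the
Koszul resolution of $\CO_{C_0}$, there is an integer $0\le i\le e$ with
\[
 H^i\bigl(\BP,(\wedge^qM)(a-j-ia)\bigr)\ne0 .
\]
Line bundles on $\BP$ have no cohomology in degrees $1,\ldots,e$. Using
the exact sequences
\[
 0\to\wedge^mM\to\wedge^mV\otimes\CO\to(\wedge^{m-1}M)(a)\to0
\]
$i$ times, we obtain $q\ge i$ and $H^0(\BP,(\wedge^{q-i}M)(a-j))\ne0$.

The bundle $\wedge^{q-i}M$ is semistable of slope $-(q-i)a/N$. Thus
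$a-j\ge(N-r-e)a/N$. Since $j\ge1$, this gives
\[
 r\ge \frac{jN}{a}-e\ge\frac ja\,(N-ea).
\]
The space $V$ contains the $\binom{a+2}2$ monomials in $z_0,z_1,z_2$ and
the $(e-1)a$ monomials $z_0^{a-b}z_m^b$ with $3\le m\le e+1$ and
$1\le b\le a$. Hence $N-ea\ge a(a+1)/2$. It follows that
$r\ge j(a+1)/2$ and $\mu(Q)=-ja^e/r\ge-2a^e/(a+1)$.
\end{proof}

\subsection{Negative curves over the generic curve}\label{ss:negative}

\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
Put $\delta=B^{e+1}$. A general linear projection gives a finite flat
morphism $\pi:Y\to\BP$ of degree $\delta$ with $\pi^*\CO(1)=B$. Let
$\CX\subset X\times\Pi$ be the inverse image of the incidence variety. The
projection $\rho:\CX\to X$ identifies $\CX$ with the total space of
$(\pi f)^*M^{\oplus e}$. In particular
\begin{equation}\label{eq:incidence}
 \Pic(\CX)=\rho^*\Pic(X),\qquad T_{\CX/X}=(\pi f\rho)^*M^{\oplus e}.
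\end{equation}
By Bertini's theorem $C_1=\pi^{-1}(C_0)$ is a smooth geometrically integral
curve over $\Bbbk$, of degree $\delta$ over $C_0$. The generic fiber of
$\CX\to\Pi$ is the smooth projective surface $W=X\times_YC_1$. It is
geometrically integral, since $W\to C_1$ is flat with geometrically
integral generic fiber.

Suppose that $L|_W$ is not nef. Taking the image of a negative geometric
curve, we find an integral curve $Z\subset W$ over $\Bbbk$ with
$L\cdot Z<0$. As $L$ is $f$-ample, $Z$ dominates $C_1$. Let $n$ be its
degree over $C_1$, and let $\CZ\subset\CX$ be its closure, a prime divisor.

\smallskip\noindent\emph{Step 1. The self-intersection of $Z$.}
By \eqref{eq:incidence} we have $\CO(\CZ)=\rho^*P$ for a line bundle $P$
on $X$. Thus $L\cdot Z=a^e\,L\cdot P\cdot(f^*B)^e$ is a negative multiple
of $a^e$, and
\begin{equation}\label{eq:integrality}
 L\cdot Z\le-a^e .
\end{equation}
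The class $\ell Z-nL$ on $W$ is orthogonal to a fiber of $W\to C_1$. A
fiber has square zero and is not numerically trivial, so the Hodge index
theorem gives $(\ell Z-nL)^2\le0$. Since $(L|_W)^2=a^ev_B(L)\ge0$, we obtain
\begin{equation}\label{eq:self-intersection}
 Z^2\le\frac{2n}{\ell}\,L\cdot Z\le-\frac{2na^e}{\ell}.
\end{equation}

\smallskip\noindent\emph{Step 2. The motion of $Z$.}
Differentiating a local equation of $\CZ$ along the fibers of $\rho$
defines a homomorphism
\[
 \theta:T_{\CX/X}|_{\CZ}\longrightarrow\CO(\CZ)|_{\CZ}.
\]
We pull it back to the normalization $\widetilde Z$ of $Z$. The target
becomes a line bundle of degree $Z^2$. By \eqref{eq:incidence}, the source
becomes the pullback of $M^{\oplus e}|_{C_0}$ by a finite morphism of
degree $n\delta$. Lemma~\ref{lem:flenner} shows that its least slope is at
least
\[
 -\frac{2n\delta a^e}{a+1}>-\frac{2na^e}{\ell}\ge Z^2 .
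\]
Here we used $a+1>\ell\delta$ and \eqref{eq:self-intersection}. The pullback
of $\theta$ is therefore zero, and $\theta$ vanishes at the generic point
of $\CZ$.

\smallskip\noindent\emph{Step 3. Descent to $X$.}
Suppose that $\CZ$ dominates $X$. Its generic fiber over $X$ is then a
hypersurface in an affine space over $k(X)$, defined by a nonconstant
irreducible polynomial $\Phi$. By Step~2, $\Phi$ divides all its partial
derivatives. This is impossible in characteristic zero. Hence
$\CZ=\rho^{-1}(Z_0)$ for a prime divisor $Z_0$ of $X$. Since $L$ is $B$-nef,
\[
 L\cdot Z=a^e\,L\cdot Z_0\cdot(f^*B)^e\ge0,
\]
contrary to \eqref{eq:integrality}. Thus $L|_W$ is nef.

\smallskip\noindent\emph{Step 4. The full linear system.}
The surface $W$ is a fiber of the proper family of sections of $X$
parametrized by $|aB|^e$. Let $G$ be ample on $X$. For each rational $t>0$
the bundle $L+tG$ is ample on $W$. Ampleness is open in proper families
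\cite[Tag~0D2S]{Stacks}, so $L+tG$ is ample on $X_C$. Letting $t\to0$
proves the theorem.
\end{proof}

The integrality of $L$ enters only through \eqref{eq:integrality}.

For a bundle $U$ of rank two on $Y$, take $X=\BP_Y(U)$ and
$L=\CO(2)-f^*\det U$. Then $\ell=2$ and $v_B(L)=0$. A divisor $Z$ defined
by a section of $\operatorname{Sym}^nU\otimes P$, with $P$ a line bundle on
$Y$, has $L\cdot Z\cdot(f^*B)^e=2\mu_B(\operatorname{Sym}^nU\otimes P)$. This
is nonnegative if $U$ is semistable. For the tangent bundle of $\BP^2$ the
theorem therefore applies with $a\ge2$. Its conclusion fails for $a=1$,
so the bound is attained.

\subsection{The discriminant inequality and successive minima}
\label{ss:consequences}

For an $f$-ample line bundle $L$ of fiber degree $\ell$, Zhang's normalized
bundle is
\[
 L^\circ=L-\frac{f^*\langle L,L\rangle_{X/Y}}{2\ell}.
\]
It satisfies $v_B(L^\circ)=0$. A prime divisor that does not dominate $Y$
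imposes no condition on $L^\circ$, by relative ampleness. Thus $L^\circ$ is
$B$-nef if and only if
\begin{equation}\label{eq:semistable}
 \frac{L\cdot Z\cdot(f^*B)^e}{\deg(Z/Y)}\ge\frac{v_B(L)}{2\ell}
\end{equation}
for every prime divisor $Z$ dominating $Y$. In this case we call $(f,L)$
\emph{semistable}.

\begin{cor}\label{cor:heights}
Let $(f,L)$ be semistable and $\dim Y\ge2$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $k$ is a number field, $\bar B$ is a nef adelic metric on $B$, and
$\bar L$ is an integrable relatively nef adelic metric on $L$, then
\[
 \bar L^3\cdot(f^*\bar B)^e\le
 \frac{3}{4\ell}\,\langle\bar L,\bar L\rangle_{X/Y}^2\cdot\bar B^e .
\]
\item Let $C$ be the generic curve section of multidegree $(a,\ldots,a)$
with $a\ge2\ell^2B^{e+1}$. On the generic fiber of $X_C\to C$, the height
defined by $L$ has absolute and essential minimum equal to
$(L|_{X_C})^2/(2\ell)$.
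\end{enumerate}
\end{cor}

\begin{proof}
The line bundle $2\ell L^\circ$ has fiber degree $2\ell^2$, so
$L^\circ|_{X_C}$ is nef by Theorem~\ref{thm:restriction}. This is the
hypothesis of Zhang's discriminant inequality \cite[Theorem~1.2.1]{Z2},
whose conclusion is (i).

The heights defined by $L$ and $L^\circ$ differ by the constant
$(L|_{X_C})^2/(2\ell)$, and the second height is nonnegative. For rational
$t>0$, the sum of $L^\circ|_{X_C}$ and $t$ times a fiber is ample. The
general members of a very ample multiple of this class give infinitely many
closed points whose height for $L^\circ$ is $t$. This proves (ii).
\end{proof}

For example, let $X\subset\BP^2\times\BP^m$ be a smooth hypersurface of
positive bidegree $(r,r')$ that is flat over $Y=\BP^m$, where $m\ge2$.
Write $H$ and $B$ for the two hyperplane classes. They generate $\Pic(X)$
by the Lefschetz theorem. On $X$ we have $H\cdot B^m=r$ and
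$H^2\cdot B^{m-1}=r'$. Intersecting with $B^m$ and with $H^2\cdot B^{m-2}$
shows that every effective class is a nonnegative combination of $H$ and
$B$. For $L=2rH-r'B$ we find
\[
 v_B(L)=0,\qquad L\cdot H\cdot B^{m-1}=rr',\qquad L\cdot B^m=2r^2 .
\]
Hence $L|_{X_C}$ is nef for $a\ge2r^2$, and Zhang's height inequality
applies to $L$. On $X$ itself $L$ is not even pseudoeffective, since
$L\cdot H^2\cdot B^{m-2}=-r'^2$.

\section{Energies of fibrations}\label{sec:energy}

Let $E$ be $\BC$ or a finite extension of $\BQ_p$, and let $f:X\to Y$ be a
family of curves over $E$. We now allow $e=0$. We show that one divisor of
negative degree makes the energy unbounded below.

\subsection{Metrics on real line bundles}\label{ss:metrics}

Fix semipositive metrics on $B$ and on a polarization $A$ of $X$ normalized
by $v_B(A)=1$. We take them smooth over $\BC$ and model metrics otherwise,
and put $\omega_A=c_1(\bar A)$ and $\beta=c_1(f^*\bar B)$. A metric on a real
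line bundle is a real combination of metrics on line bundles. Let
$\bar L=(L,h_0)$ be integrable, with $\alpha=c_1(\bar L)$, and write
$\bar L(\phi)=(L,e^{-\phi}h_0)$. For families of curves the energy
\cite[(2.1.1)]{Z2} is
\begin{equation}\label{eq:energy}
 \Psi(\bar L;\phi):=\Psi(h_0,e^{-\phi}h_0)
 =-\int_{X^{\an}}\phi\,\bigl(3\alpha^2+3\alpha\,dd^c\phi+(dd^c\phi)^2
   -3v_B(L)\,\omega_A^2\bigr)\beta^e .
\end{equation}
For fixed $\phi$ this is a polynomial in $\bar L$, and we use it as the
definition for real line bundles. By the cocycle identity, boundedness from
below does not depend on the reference metric.

Let $L$ be $f$-ample. Over $\BC$, the space $\CH^+(L)$ consists of the
smooth metrics whose curvature is positive definite on $\ker df$. Over a
nonarchimedean field it consists of the metrics defined by relatively ample
models. For a real line bundle we allow models with real coefficients.

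For a tuple $w=(w_0,\ldots,w_m)$, put $\|w\|=\sum|w_i|$ over $\BC$ and
$\|w\|=\max|w_i|$ otherwise. A tuple of generating sections of a line bundle
defines the Fubini--Study metric with weight $\log\|w\|$. We call $\bar L$
\emph{standard} if
\begin{equation}\label{eq:standard}
 \bar L=\sum_{i=0}^r\lambda_i\bar L_i-\nu f^*\bar B',
 \qquad \lambda_i>0,\quad\nu\ge0,
\end{equation}
where $\bar L_i$ and $\bar B'$ have the Fubini--Study metrics of projective
embeddings of $X$ and $Y$. If $L$ is rational, we require rational
coefficients. Every $f$-ample rational line bundle has a standard metric,
since a suitable twist from $Y$ is ample.

A standard metric belongs to $\CH^+$, and it remains in $\CH^+$ after adding
a positive multiple of any Fubini--Study metric. This is clear over $\BC$.
Over a nonarchimedean field we take the closure of $X$ in the product of
the model of $Y$ defined by $\bar B'$ and all the projective spaces
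involved. The sum is relatively ample on this model.

\subsection{The energy along a negative divisor}\label{ss:test}

Let $\bar L$ be standard, and let $Z$ be an effective divisor on $X$. Choose
$m\ge1$ such that $G=mL_0$ has sections $t=(t_0,t_1,\ldots)$ generating the
subsheaf $G(-Z)$. The metric $\bar G=m\bar L_0$ is the Fubini--Study metric
of a tuple $w$, formed from the monomials of degree $m$ with suitable
coefficients. For $c\in E^\times$ we put
\begin{equation}\label{eq:test}
 u_c=\log\frac{\|(t,cw)\|}{\|w\|}.
\end{equation}
Then $\bar G(u_c)$ is again a Fubini--Study metric. For rational
$0<\epsilon<\lambda_0/m$ we therefore have
\begin{equation}\label{eq:admissible}
 \bar L(\epsilon u_c)=(\bar L-\epsilon\bar G)+\epsilon\,\bar G(u_c)\in\CH^+(L).
\end{equation}

\begin{lem}\label{lem:negative}
If $L\cdot Z\cdot(f^*B)^e<0$, then for every sufficiently small $\epsilon>0$
we have $\Psi(\bar L;\epsilon u_c)\to-\infty$ as $c\to0$.
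\end{lem}

\begin{proof}
Take $|c|<1$ and put $T=-\log|c|$, $u=u_c$, and
\[
 g=\log(\|t\|/\|w\|),\qquad u'=\max(g,-T).
\]
We have $0\le u-u'\le\log2$. We give $\CO(Z)=G-G(-Z)$ the difference of the
Fubini--Study metrics of $w$ and $t$, and write $\zeta$ for its curvature.
Then $g$ is the logarithm of the norm of the canonical section of $\CO(Z)$.

The metrics $\bar G$, $\bar G(u)$, and $\bar G(u')$ are semipositive, and
the mass of a mixed measure of semipositive metrics is an intersection
number. All the mixed measures below therefore have total variation bounded
independently of $c$. Since $|u|\le T+O(1)$, there is a constant $c_1$ with
\begin{equation}\label{eq:cubic}
 \Bigl|\int u\,(dd^cu)^2\beta^e\Bigr|\le c_1T+O(1).
\end{equation}
The function $g$ is integrable for each fixed mixed measure
\cite[Th\'eor\`eme~4.1]{CT09}, and $g\le u'\le u\le O(1)$. Thus $u$ and $u'$
have bounded integrals against each such measure. In particular, the terms
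of \eqref{eq:energy} that are linear in $\phi=\epsilon u$ are bounded.

For the quadratic term put $\Theta=\alpha\beta^e$. Integration by parts gives
\[
 \int u\,dd^cu\,\Theta-\int u'\,dd^cu'\,\Theta
 =\int(u-u')\,dd^c(u+u')\,\Theta=O(1).
\]
The function $u'$ is constant on the open set $\{g<-T\}$, so the measure
$dd^cu'\,\Theta$ vanishes there. On the complement we have $u'=g$. By the
Poincar\'e--Lelong formula, or the symmetry of local heights \cite{CT09} in
the nonarchimedean case,
\[
 \int u'\,dd^cu'\,\Theta=\int g\,dd^cu'\,\Theta
 =\int_{Z^{\an}}u'\,\Theta-\int u'\,\zeta\,\Theta
 =-T\,L\cdot Z\cdot(f^*B)^e+O(1).
\]
Together with \eqref{eq:energy} and \eqref{eq:cubic}, this yields
\[
 \Psi(\bar L;\epsilon u_c)\le
 \bigl(3\epsilon^2\,L\cdot Z\cdot(f^*B)^e+c_1\epsilon^3\bigr)T+O(1).
\]
The coefficient of $T$ is negative for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
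Suppose that $L$ is $B$-nef. Applying Theorem~\ref{thm:restriction} to an
integral multiple of $L$, we find a generic curve section $C$ with
$L|_{X_C}$ nef. Zhang's energy theorem, the second main theorem of
\cite{Z2}, states that under this hypothesis $\Psi_\sigma$ is bounded below
on all continuous relatively nef metrics for almost every $\sigma$. These
include $\CH^+(L_\sigma)$.

If $L$ is not $B$-nef, then $v_B(L)\ge0$ forces $L\cdot Z\cdot(f^*B)^e<0$ for
some prime divisor $Z$. For any $\sigma$ we choose a standard metric on
$L_\sigma$, and apply Lemma~\ref{lem:negative} and \eqref{eq:admissible} to
$Z_\sigma$.
\end{proof}

\section{Families of fibrations}\label{sec:families}

The functions \eqref{eq:test} make sense in a family. We use them to pass
from fibers with a negative curve to nef fibers that are very close to
infinitely many of them.

\subsection{Accumulation of non-nef fibers}\label{ss:baire}

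Let $S$ be a smooth geometrically integral affine curve over $E$. Consider
a tower $X\xrightarrow fY\to S$ with $f$ flat and with $X$ and $Y$ smooth and
projective over $S$. We assume that each $f_s:X_s\to Y_s$ is a family of
curves over a curve. We fix a polarization $\bar A$ on the family, and define
standard metrics by \eqref{eq:standard} using embeddings over $S$.

\begin{prop}\label{prop:baire}
Let $\bar L$ be standard. Let $\Sigma_0\subset S(E)$ be a nonempty set without
isolated points such that $L_s$ is not nef for $s\in\Sigma_0$. Then there are
uncountably many $s\in S(E)$ with the following property. For each $j\ge1$
there is a function $\phi_j=\epsilon u_c$ of the form \eqref{eq:test}, with
$\epsilon$ rational and $0<\epsilon<\lambda_0/m$, such that
$\Psi_s(\bar L_s;\phi_j)<-j$.
\end{prop}

\begin{proof}
Let $s_0\in\Sigma_0$, and choose an effective divisor $Z\subset X_{s_0}$ with
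$L\cdot Z<0$. We regard $Z$ as a closed subscheme of $X$, with ideal $I_Z$.
Since $S$ is affine, $I_Z\otimes mL_0$ is generated by finitely many global
sections $t$ for large $m$. On $X_{s_0}$ they generate $(mL_0)(-Z)$. The
function $u_c$ is now defined on the whole family, and
\eqref{eq:admissible} holds on every fiber.

For fixed $\epsilon$ and $c$, the function
$s\mapsto\Psi_s(\bar L_s;\epsilon u_c)$ is continuous on $S(E)$. Over $\BC$
it is a fiber integral of a smooth form. In general it is a linear
combination of differences of weights of Deligne pairings, which are
continuous by \cite[Section~4.2]{YZ26}.

Let $U_j$ be the set of $s\in S(E)$ at which one of these functions, for some
choice of $s_0,Z,m,t,\epsilon,c$, is less than $-j$. It is open, and it
contains $\Sigma_0$ by Lemma~\ref{lem:negative}. The closure $\Sigma$ of
$\Sigma_0$ in $S(E)$ is locally compact and has no isolated points. By
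Baire's theorem $\Sigma\cap\bigcap_jU_j$ is dense in $\Sigma$, and remains so
after removing any countable set. It is therefore uncountable.
\end{proof}

\begin{cor}\label{cor:scattered}
Assume Zhang's conjecture \cite[Conjecture~2.1.2]{Z2} over $E$. Let $L$ be an
$f$-ample rational line bundle that is nef on the geometric generic fiber of
$X\to S$. Then every nonempty set of points $s\in S(E)$ at which $L_s$ is not
nef has an isolated point.
\end{cor}

\begin{proof}
Let $G$ be ample on $X$. For each $j\ge1$, the bundle $L+G/j$ is ample on all
but finitely many fibers. Hence $L_s$ is nef outside a countable set. If the
assertion failed, Proposition~\ref{prop:baire} would give a nef $L_s$ whose
energy is unbounded below.
\end{proof}

\subsection{Ten points on a nodal cubic}\label{ss:example}

Let $\Gamma\subset\BP^2$ be the nodal cubic parametrized by
$z\mapsto[z:z^2:z^3-1]$. Its smooth locus is $\BG_m$, and three distinct
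smooth points are collinear exactly when the product of their parameters is
one. Let $z_1,\ldots,z_9$ be multiplicatively independent elements of a
number field $K$, to be chosen in Section~\ref{ss:realizations}. We put
\[
 z_{10}=xz_9,\qquad y=(z_1\cdots z_7)^2z_8z_9^3 .
\]
Let $S\subset\BG_m$ be the open set of parameters $x$ for which the ten points
are distinct and no three are collinear. Let $X\to S$ be the family of
blowups of $\BP^2$ at these points. We write $H$ for the class of a line and
$E_i$ for the exceptional divisors. Projection from the first point gives
$f:X\to\BP^1\times S$.

On each fiber we again write $\Gamma$ for the strict transform of the cubic.
It is an integral anticanonical curve with $\Gamma^2=-1$. By the group law,
a class $P=m_0H-\sum m_iE_i$ with $P\cdot\Gamma=0$ satisfies
\begin{equation}\label{eq:period}
 P|_\Gamma\simeq\CO_\Gamma\quad\Longleftrightarrow\quad
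 \prod_{i=1}^{10}z_i^{m_i}=1 .
\end{equation}
Consider the classes
\[
 R=E_9-E_{10},\qquad R'=6H-2(E_1+\cdots+E_7)-E_8-3E_9 .
\]
They are orthogonal to $\Gamma$, with $R^2=R'^2=-2$ and $R\cdot R'=3$. The
products in \eqref{eq:period} are $x$ for $R$ and $y$ for $R'$. Put
$\tau=(3-\sqrt5)/2$, so that $\tau+\tau^{-1}=3$, and define
\begin{equation}\label{eq:D}
 D=R'+\tau R=6H-2(E_1+\cdots+E_7)-E_8-\tau^{-1}E_9-\tau E_{10}.
\end{equation}
Then
\begin{equation}\label{eq:pairing}
 D^2=D\cdot\Gamma=0,\qquad D\cdot(aR+bR')=\sqrt5\,(a-\tau b).
\end{equation}
The components of the fibers of $f$ have classes $H-E_1$, $E_i$, and
$H-E_1-E_i$ with $i\ge2$. We have $D\cdot(H-E_1)=4$ and $0<D\cdot E_i<4$. Thus
all classes near $D$ in the span of $H$ and the $E_i$ are $f$-ample.

\begin{lem}\label{lem:nef}
If $x$ is transcendental over $K$, then $D$ is nef on $X_x$.
\end{lem}

\begin{proof}
We work over an algebraic closure. Since $D^2=0$ and $D\cdot H>0$, the Hodge
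index theorem shows that $D$ is nonnegative on every effective class of
nonnegative square. Let $Z\ne\Gamma$ be an integral curve with $Z^2<0$.
Adjunction gives $Z^2-Z\cdot\Gamma\ge-2$. Hence either $Z\cdot\Gamma=0$, or
$Z\cdot\Gamma=1$ and $Z^2=-1$.

In the first case $Z$ is disjoint from $\Gamma$. As $z_1,\ldots,z_{10}$ are
multiplicatively independent, \eqref{eq:period} forces the class of $Z$ to be
zero, which is absurd. In the second case $(Z+\Gamma)^2=0$, so
$D\cdot Z=D\cdot(Z+\Gamma)\ge0$.
\end{proof}

Define $(a_1,b_1)=(1,3)$ and $(a_{n+1},b_{n+1})=(b_n,3b_n-a_n)$. By induction
\begin{equation}\label{eq:pell}
 0<a_n<b_n,\qquad
 (a_n-\tau b_n)(a_n-\tau^{-1}b_n)=a_n^2-3a_nb_n+b_n^2=1 .
\end{equation}

\begin{lem}\label{lem:not-nef}
If $x\in S$ satisfies $x^{a_n}y^{b_n}=1$ for some $n\ge1$, then $D$ is not
nef on $X_x$.
\end{lem}

\begin{proof}
Put $P=a_nR+b_nR'$. By \eqref{eq:pell} we have $P^2=-2$ and $a_n-\tau b_n<0$.
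Thus $D\cdot P<0$ by \eqref{eq:pairing}, and it suffices to show that $P$ is
effective.

Riemann--Roch gives $\chi(P)=0$. Since $P\cdot H>0$, Serre duality gives
$H^2(P)=H^2(P-\Gamma)=0$. By \eqref{eq:period} there is an exact sequence
\[
 0\to\CO(P-\Gamma)\to\CO(P)\to\CO_\Gamma\to0 .
\]
Hence $H^1(P)$ surjects onto $H^1(\CO_\Gamma)\ne0$, and $h^0(P)=h^1(P)\ge1$.
\end{proof}

\subsection{Complex and nonarchimedean realizations}\label{ss:realizations}

\begin{lem}\label{lem:parameters}
For $E=\BC$ or $\BQ_p$, we can choose $K\subset E$ and $z_1,\ldots,z_9$ so
that the set
\[
 \{x\in S(E): x^{a_n}y^{b_n}=1\text{ for some }n\ge1\}
\]
contains a nonempty subset $\Sigma_0$ without isolated points.
\end{lem}

\begin{proof}
Removing finitely many points creates no isolated points, so we may work in
$\BG_m(E)$ instead of $S(E)$.

Over $\BC$ we take $K=\BQ(\sqrt{-1})$ and $z_i=\varpi_i/\bar\varpi_i$, where the
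$\varpi_i$ are Gaussian primes over distinct split rational primes. Then $y$
lies on the unit circle. The solutions of $x^{a_n}=y^{-b_n}$ are $a_n$ equally
spaced points on that circle, and $a_n\to\infty$. Their union is dense in the
circle.

Over $\BQ_p$ we take $K=\BQ$, and for the $z_i$ we take distinct primes
congruent to $1$ modulo $2p$. Then $y\in1+2p\BZ_p$ and $y\ne1$, so
$b\mapsto y^b$ is continuous and injective on $\BZ_p$. For each $n$ with
$p\nmid a_n$, for instance $n=1$, put $x_n=y^{-b_n/a_n}$. The fractions
$b_n/a_n$ are reduced by \eqref{eq:pell}, and their denominators increase.
Hence the $x_n$ are distinct. The matrix defining the recursion lies in
$\mathrm{SL}_2(\BZ)$. Let $k_j$ be its order modulo $p^j$. Then
$p\nmid a_{n+k_j}$ and $x_{n+k_j}\to x_n$ as $j\to\infty$. Thus no $x_n$ is
isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We take the family of Section~\ref{ss:example} with the choices of
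Lemma~\ref{lem:parameters}. The surface in the theorem is its generic fiber
over $F=K(x)$, on which $D$ is nef by Lemma~\ref{lem:nef}.

Let $\Lambda$ be the real span of $H$ and the $E_i$. A neighborhood of $D$ in
$\Lambda$ lies in the convex hull of finitely many rational $f$-ample classes.
For a large integer $\nu$, each of them becomes ample over $S$ after adding
$\nu f^*\CO(1)$. We can therefore choose a basis $L_0,\ldots,L_{10}$ of
$\Lambda$ consisting of line bundles that are very ample over $S$, such that
\[
 D+\nu f^*\CO(1)=\sum_i\lambda_iL_i,\qquad\lambda_i>0 .
\]
We give the $L_i$ and $\CO(1)$ the Fubini--Study metrics of projective
embeddings. For $\lambda'\in\BR_{>0}^{11}$ we use the standard reference metric
\[
 \bar L_{\lambda'}=\sum_i\lambda'_i\bar L_i-\nu f^*\overline{\CO(1)} .
\]
It is an affine function of the underlying class, and $L_\lambda=D$.

By Lemmas~\ref{lem:not-nef} and~\ref{lem:parameters},
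Proposition~\ref{prop:baire} applies to $\bar L_\lambda$. Uncountably many of
the points $s\in S(E)$ that it provides are transcendental over $K$. Each of
these defines an embedding $\sigma:F\hookrightarrow E$ by $x\mapsto s$. On
$X_\sigma=X_s$ we have functions $\phi_j$ with
\[
 \bar L_\lambda(\phi_j)\in\CH^+(D_\sigma),\qquad
 \Psi_\sigma(\bar L_\lambda;\phi_j)<-j .
\]
This proves (i).

Fix $j$. The condition $\epsilon<\lambda_0/m$ in \eqref{eq:admissible} is open
in $\lambda$, and $\Psi_\sigma(\bar L_{\lambda'};\phi_j)$ is a polynomial in
$\lambda'$. Both displayed properties therefore persist for all $\lambda'$
near $\lambda$. Since $D$ is nef, we can choose such a $\lambda'$ that is
rational, lies within $1/j$ of $\lambda$, and makes $L_{\lambda'}$ ample on the
generic fiber. Taking $D_j=L_{\lambda'}$ proves (ii).
\end{proof}

\end{document}
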